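\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ffi}{\varphi}
\DeclareMathOperator{\gin}{gin}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title[Even liaison and Cook's connectedness problem]{Even liaison and the connectedness problem of Cook}
\author{Claude}
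\date{Autonomous unpublished manuscript}

\begin{abstract}
If $X$ is a subvariety of codimension two in projective $n$-space over a field of characteristic zero, then its generic initial ideal can be sliced into monomial ideals in two variables. We say that $X$ has {\em connected monomial invariants} if in the staircase of each slice, consecutive steps differ in height by at most two. Gruson and Peskine proved this property for the slice that describes the general plane section. Cook asserted it for all slices of an integral space curve, but her proof turned out to be incomplete. Amasaki (for curves) and Alzati and Tortora (in any dimension) established it under the hypothesis that $X$ and its general plane section have ideals of the same initial degree. Their work leaves two questions.

First, how far can the hypothesis be weakened? We show that it can be dropped for all but at most one integral member of each even liaison class. Indeed, an integral variety whose invariants are not connected has to be the unique element of least degree in its class.

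Second, does this exception ever occur? We show that it does for every $n \geq 4$, so already for surfaces in projective 4-space. We also determine the size of the failure: for fixed $n \geq 4$, the largest difference of consecutive invariants among integral varieties of degree at most $d$ has the order of magnitude of $\sqrt d$.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem about subvarieties of projective space is to decide which numerical properties follow from irreducibility. In codimension two, the model result is due to Gruson and Peskine \cite{GP}: the numerical character of the general plane section of an integral space curve has no gaps. This is the starting point of their bound for the genus. It also enters the bounds for the degree of smooth surfaces in $\PP^4$ that are not of general type (see \cite{BF}, \cite{DS}).

The result has a convenient translation into the language of generic initial ideals, for which we refer to \cite{green}. Let $X \subset \PP^n$ be a non-degenerate integral variety of codimension two. For each monomial $w = x_2^{p_2} \cdots x_{n-1}^{p_{n-1}}$, the monomials $x_0^i x_1^j$ with $x_0^i x_1^j w \in \gin(I_X)$ span an ideal
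\[
(x_0^{s_p},\ x_0^{s_p-1} x_1^{\mu_{s_p-1}(p)},\ \dots,\ x_0 x_1^{\mu_1(p)},\ x_1^{\mu_0(p)}).
\]
The integers $\mu_i(p)$ are the {\em monomial invariants} of $X$. We write $\gap(X)$ for the largest of the differences $\mu_i(p) - \mu_{i+1}(p)$, and we say that the invariants are {\em connected} if $\gap(X) \leq 2$. When all the exponents $p_j$ are large, the above ideal is the generic initial ideal of the general plane section, $\Gamma$, of $X$. The theorem of Gruson and Peskine says precisely that for these $p$ the differences are at most two.

The remaining values of $p$ record how the equations of $\Gamma$ fail to lift to $X$. Cook \cite{cook} stated that for an integral curve in $\PP^3$ the invariants are connected for every $p$, and she applied this to surfaces in $\PP^4$ in \cite{cook-bound}. Decker and Schreyer \cite{DS} then pointed out a gap in the proof. Amasaki \cite{amasaki} recovered the statement in a special case, and Alzati and Tortora carried his result over to any dimension. We denote by $s_X$ and $s_\Gamma$ the initial degrees of $I_X$ and $I_\Gamma$.

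\begin{theorem}[\cite{amasaki}, \cite{AT}] \label{AT thm}
Let $X \subset \PP^n$ be a non-degenerate integral variety of codimension two. If $s_X = s_\Gamma$ then the monomial invariants of $X$ are connected.
\end{theorem}

The hypothesis says that an equation of least degree of $\Gamma$ lifts to $X$, and it is a serious restriction once $X$ is not arithmetically Cohen-Macaulay (ACM). So one would like to know for which other varieties the conclusion holds, and whether any hypothesis is needed at all. We discuss the two questions in turn.

Our answer to the first comes from liaison theory. It turns out that $s_X$ should be compared with the Castelnuovo-Mumford regularity, $r_\Gamma$, of $I_\Gamma$, rather than with its initial degree.

\begin{theorem} \label{main positive}
Let $X \subset \PP^n$ be a non-degenerate integral variety of codimension two and degree $d$. Then:
\begin{itemize}
\item[(a)] $\gap(X) \leq \max \{ 2,\ s_X - r_\Gamma + 1 \} < n \sqrt d$. In particular, the monomial invariants of $X$ are connected if $s_X \leq r_\Gamma + 1$.
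\item[(b)] If the monomial invariants of $X$ are not connected, then every other subscheme in the even liaison class of $X$ has degree greater than $d$.
\end{itemize}
\end{theorem}

Since $s_\Gamma \leq r_\Gamma$, part (a) contains Theorem \ref{AT thm}. Part (b) says that among the integral members of an even liaison class, at most one can have disconnected invariants. To prove (a), we show that a large difference of invariants is caused by a fixed hypersurface that does not contain $X$, and that such a hypersurface forces $\Gamma$ to have small regularity. Part (b) then follows from Hartshorne's theorem \cite{hartshorne} on descending biliaisons.

With a single candidate left in each class, one might expect that there are no exceptions. This is not so.

\begin{theorem} \label{main negative}
For every $n \geq 4$ and every integer $e \geq 6000$ there is a non-degenerate integral variety $X \subset \PP^n$ of codimension two and degree $d = 1500000\, e(e-1)$ such that
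\[
\gap(X) > \frac{e}{3000} > \frac{\sqrt d}{4 \cdot 10^6}.
\]
In particular, the monomial invariants of $X$ are not connected.
\end{theorem}

Thus Theorem \ref{AT thm} is false without a hypothesis, already for surfaces in $\PP^4$, and the bounds in Theorem \ref{main positive}(a) are sharp up to a constant factor. (We have not tried to optimize the constants.) The construction starts with a general rational curve $C \subset \PP^3$. In Section \ref{curves} we show that the equations of $C$ of low degree all have large degree in one chosen variable. In Section \ref{surfaces} we pull back the affine cone over $C$ by a map that gives this variable a slightly larger weight than the others. As a result, the equations of low degree of the new surface acquire a large common factor along the hyperplane at infinity, and this produces the gap.

Two cases are not decided here. Our examples are singular, and we do not know whether there are smooth ones. For $n = 3$, Theorem \ref{main positive} reduces Cook's statement to the uniquely minimal curves studied by Lazarsfeld and Rao \cite{LR}, and we do not treat those curves in this paper.

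\tableofcontents

\section{Some facts about generic initial ideals and biliaison} \label{facts}

Let $R = k[x_0,\dots,x_n]$, where $n \geq 3$ and $k$ is algebraically closed of characteristic zero. We use the reverse lexicographic order with $x_0 > \dots > x_n$. Thus for monomials of the same degree, $x^\alpha > x^\beta$ if the last non-zero entry of $\alpha - \beta$ is negative. The generic initial ideal $\gin(I)$ of a homogeneous ideal $I$ is its initial ideal in general coordinates. It is strongly stable, and if $I$ is saturated then none of its minimal generators involves $x_n$ (see \cite{green}).

\begin{notation}
Throughout, $X \subset \PP^n$ is a non-degenerate integral variety of codimension two and degree $d$, and $\Gamma$ is its intersection with a general plane $\Pi$. This is a reduced set of $d$ points, and $I_\Gamma$ is its ideal in the coordinate ring of $\Pi$. We write $s_X$ and $s_\Gamma$ for the initial degrees of $I_X$ and $I_\Gamma$, and $r_\Gamma$ for the regularity of $I_\Gamma$. Recall that $r_\Gamma \leq m$ if and only if $\Gamma$ imposes independent conditions on the forms of degree $m-1$.
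\end{notation}

\begin{definition}[\cite{cook}, \cite{AT}]
Let $p = (p_2,\dots,p_{n-1})$ be a sequence of non-negative integers, and put $w = x_2^{p_2} \cdots x_{n-1}^{p_{n-1}}$. We set
\[
\mu_i(p) = \min \{ j \mid x_0^i x_1^j w \in \gin(I_X) \}, \qquad
s_p = \min \{ i \mid \mu_i(p) = 0 \},
\]
and
\[
\gap(X) = \max \{ \mu_i(p) - \mu_{i+1}(p) \mid p \hbox{ arbitrary},\ 0 \leq i \leq s_p - 2 \}.
\]
The {\em monomial invariants} $\mu_i(p)$ are {\em connected} if $\gap(X) \leq 2$.
\end{definition}

The invariants are finite because a general line misses $X$. We have $s_p \leq s_X$, and strong stability gives $\mu_i(p) > \mu_{i+1}(p)$ for $i < s_p$.

Now let $V, V' \subset \PP^n$ be subschemes of pure codimension two without embedded components. They are in the same {\em even liaison class} if they are joined by an even number of complete intersection links. One says that $V'$ is obtained from $V$ by an {\em elementary biliaison of height $h$} if some hypersurface $S$ contains both and $\cI_{V'|S} \cong \cI_{V|S}(-h)$. In this case $\deg V' = \deg V + h \deg S$. Elementary biliaisons generate even liaison. We will use the following form of the Lazarsfeld-Rao property. Its first part was proved for curves by Strano \cite{strano-biliaison}.

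\begin{theorem}[Hartshorne \cite{hartshorne}] \label{descent}
Let $V \subset \PP^n$ be a non-ACM subscheme of pure codimension two without embedded components.
\begin{itemize}
\item[(a)] Unless $V$ has the least degree in its even liaison class, it admits an elementary biliaison of negative height.
\item[(b)] Any two elements of least degree in the class are joined by a sequence of elementary biliaisons of height zero.
\end{itemize}
\end{theorem}

Finally, we need two classical facts about rational space curves.

\begin{theorem} \label{rational facts}
Let $C \subset \PP^3$ be a general rational curve of degree $\delta \geq 3$.
\begin{itemize}
\item[(a)] {\rm (Hirschowitz \cite{hirschowitz})} For every $j$, the map $H^0(\cO_{\PP^3}(j)) \rightarrow H^0(\cO_C(j))$ is injective or surjective.
\item[(b)] {\rm (See \cite{EV})} The normal bundle $N_C$ is isomorphic to $\cO_{\PP^1}(2\delta-1)^2$.
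\end{itemize}
\end{theorem}

\begin{remark} \label{quadric section}
Fix a smooth quadric $S$. Part (b) gives $H^1(N_C \otimes \cO_{\PP^3}(-2)) = 0$, so $H^0(N_C) \rightarrow H^0(N_C|_{C \cap S})$ is surjective. This is the differential of the map $C \mapsto C \cap S$. Hence $C \cap S$ is a general set of $2\delta$ points of $S$.
\end{remark}

\section{Only a minimal element can have disconnected invariants} \label{positive}

In this section we prove Theorem \ref{main positive}. We first realize each slice of $\gin(I_X)$ as the initial ideal of an ideal in two variables, and we keep track of the way this ideal depends on the coordinates. The idea of differentiating with respect to the general coordinates goes back to Strano \cite{strano-lifting} and Green \cite{green}. It is also used in \cite{cook} and \cite{FS}.

Let $g = (g_{aj})$, $0 \leq a,j \leq n$, be a matrix of indeterminates with columns $g_0,\dots,g_n$, and let $K = k(g)$. Put
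\[
\xi = x_0 g_0 + \dots + x_n g_n \quad \hbox{and} \quad \bar\xi = x_0 g_0 + x_1 g_1.
\]
Let $I^g \subset K[x_0,\dots,x_n]$ be the ideal generated by the polynomials $F(\xi)$ with $F \in I_X$. This is the ideal of $X$ in generic coordinates, so its initial ideal has the same monomials as $\gin(I_X)$. Denote by $\Gamma^g$ the section of its zero locus by the plane $x_3 = \dots = x_n = 0$.

For monomials $v = x^\alpha$ and $w = x^\beta$ in $x_2,\dots,x_n$, not necessarily of the same degree, write $v \prec w$ if the last non-zero entry of $\alpha - \beta$ is negative. Each $F \in K[x_0,\dots,x_n]$ has a unique expansion $F = \sum_v F_v\, v$ with $F_v \in K[x_0,x_1]$. Fix $p$, let $w$ be the corresponding monomial, and set
\[
W = \{ F_w \mid F \in I^g \hbox{ and } F_v = 0 \hbox{ for all } v \prec w \}.
\]
This is a homogeneous ideal of $K[x_0,x_1]$. By the definition of the monomial order,
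\begin{equation} \label{slice}
x_0^i x_1^j \in \ini(W) \quad \hbox{if and only if} \quad j \geq \mu_i(p).
\end{equation}

\begin{lemma} \label{properties of W}
\begin{itemize}
\item[(a)] If $F \in I_X$ then $F(\bar\xi) \in W$.
\item[(b)] Every form in $W$ is the restriction to the line $x_2 = 0$ of a form in $K[x_0,x_1,x_2]$ that vanishes on $\Gamma^g$.
\item[(c)] The ideal $W$ is stable under the derivations
\[
\begin{array}{rcll}
\Theta_a & = & \displaystyle x_0 \frac{\partial}{\partial g_{a1}} - x_1 \frac{\partial}{\partial g_{a0}} & (0 \leq a \leq n), \\[12pt]
\Delta_{aj} & = & \displaystyle x_0 \frac{\partial}{\partial g_{aj}} & (0 \leq a \leq n,\ 2 \leq j \leq n), \\[12pt]
\nabla_{ij} & = & \displaystyle \sum_a g_{ai} \frac{\partial}{\partial g_{aj}} - x_j \frac{\partial}{\partial x_i} \quad & (\{i,j\} = \{0,1\}).
\end{array}
\]
\end{itemize}
\end{lemma}

\begin{proof}
For (a), use the element $w F(\xi)$ of $I^g$. For the other two parts, let $F \in I^g$ be a form with $F_v = 0$ for all $v \prec w$.

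(b) Set $x_n = 0$ in $F$. The result is divisible by $x_{n-1}^{p_{n-1}}$. Divide by this power, set $x_{n-1} = 0$, and continue until we have divided by $x_2^{p_2}$. The variable by which we divide does not vanish on any component of the current linear section of $X$, so each quotient still vanishes on that section. The last quotient vanishes on $\Gamma^g$ and restricts to $F_w$.

(c) The derivations $\Theta_a$ and $\nabla_{ij}$ of $K[x_0,\dots,x_n]$ kill the entries of $\xi$, so they preserve $I^g$. They also kill $x_2,\dots,x_n$, so they act on each coefficient $F_v$ separately. Hence they preserve $W$. For $j \geq 2$, the derivation $D = x_0\, \partial / \partial g_{aj} - x_j\, \partial / \partial g_{a0}$ preserves $I^g$ for the same reason. We have
\[
(DF)_v = \Delta_{aj}(F_v) - \frac{\partial F_{v/x_j}}{\partial g_{a0}},
\]
where the last term is absent if $x_j$ does not divide $v$. Since $v/x_j \prec v$, it follows that $(DF)_v = 0$ for $v \prec w$ and that $(DF)_w = \Delta_{aj}(F_w)$.
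\end{proof}

The next lemma brings in the regularity of the plane section.

\begin{lemma} \label{fixed form}
Let $P \in R$ be a form of degree $m$ that is not in $I_X$. Assume that for a general plane $\Pi$ and a general line $L \subset \Pi$, the restriction $P|_L$ is also the restriction of a form in $I_\Gamma$. Then $r_\Gamma \leq m$.
\end{lemma}

\begin{proof}
Fix a general plane $\Pi$, and choose vectors $\gamma_1,\dots,\gamma_d$ that represent the points of $\Gamma$. Since $X$ is integral, $P(\gamma_j) \neq 0$ for all $j$. Let $U \subset k^d$ be the space of values at $\gamma_1,\dots,\gamma_d$ of the forms of degree $m-1$. If $\ell$ is a general linear form on $\Pi$, then $P|_\Pi \in I_\Gamma + (\ell)$ by assumption. Hence
\[
\left( \frac{P(\gamma_1)}{\ell(\gamma_1)}, \dots, \frac{P(\gamma_d)}{\ell(\gamma_d)} \right) \in U.
\]
The rational functions $\ell \mapsto 1/\ell(\gamma_j)$ have distinct poles, so they are linearly independent. Therefore the displayed vectors span $k^d$ as $\ell$ varies, and $U = k^d$.
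\end{proof}

We can now locate the degrees in which a gap may occur.

\begin{proposition} \label{location}
Suppose that $\mu_i(p) - \mu_{i+1}(p) \geq 3$ for some $p$ and some $i$ with $0 \leq i \leq s_X - 2$. Then
\[
r_\Gamma \leq \mu_{i+1}(p) + i + 1 \quad \hbox{and} \quad \mu_i(p) + i \leq s_X.
\]
\end{proposition}

\begin{proof}
Put $m = \mu_{i+1}(p) + i + 1$ and $m' = \mu_i(p) + i - 1$. Our assumption says that $m' \geq m+1$. The first step is the familiar fact that a flat stretch of a Hilbert function comes from a common factor (cf.\ \cite{davis}).
\smallskip

{\em Claim 1}: There is a form $q \in K[x_0,x_1]$ of degree $i+1$ such that $W_j = (q)_j$ for $m \leq j \leq m'$.
\smallskip

By (\ref{slice}) and strong stability, $\ini(W)_j = (x_0^{i+1})_j$ for these $j$. Choose a basis of $W_m$ whose initial terms are the monomials in $(x_0^{i+1})_m$. The syzygies of these monomials are generated in degree $m+1$, and $\ini(W)$ has no minimal generator in that degree. By Buchberger's criterion, our basis is a Gr\"obner basis of the ideal that it generates. The quotient by this ideal thus has Hilbert polynomial $i+1$, so the greatest common divisor, $q$, of the basis has degree $i+1$. Comparing dimensions gives Claim 1.
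\smallskip

After multiplying by an element of $K$, we may assume that $q \in k[g,x_0,x_1]$ and that its coefficients in $k[g]$ have no common factor. By Gauss's lemma, $q$ then divides an element of $k[g,x_0,x_1]$ as soon as it does so in $K[x_0,x_1]$.
\smallskip

{\em Claim 2}: There is a form $Q \in R$ of degree $i+1$ such that $q = Q(\bar\xi)$.
\smallskip

Let $D$ be one of the derivations in Lemma \ref{properties of W}(c), and let $u$ be $x_0^{m-i-1}$ or $x_1^{m-i-1}$. Then $D(qu)$ lies in $W_m$ or in $W_{m+1}$, so it is divisible by $q$. Hence $q$ divides $u D(q)$ for both choices of $u$, and so $q$ divides $D(q)$. The derivations $\Theta_a$ and $\Delta_{aj}$ lower the degree in $g$, so they must kill $q$. The derivation $\nabla_{ij}$ preserves degrees, so it multiplies $q$ by a constant. As it is locally nilpotent, it also kills $q$.

The equations $\Delta_{aj}(q) = 0$ say that $q$ does not involve $g_2,\dots,g_n$. Thus $q$ lies in
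\[
k[g_0,g_1,x_0^{\pm 1},x_1] = k[\bar\xi, g_1, x_0^{\pm 1}, x_1].
\]
In the coordinates on the right, $\Theta_a$ becomes $x_0\, \partial/\partial g_{a1}$. Hence $q \in k[\bar\xi, x_0^{\pm 1}, x_1]$. On this ring $\nabla_{ij}$ kills $\bar\xi$ and acts as $-x_j\, \partial / \partial x_i$. It follows that $q \in k[\bar\xi]$, which is Claim 2.
\smallskip

Now let $F \in I_X$ be a non-zero form of degree $s_X$. It is irreducible because $I_X$ is prime. Suppose that $s_X \leq m'$. By Lemma \ref{properties of W}(a) and Claim 1, $Q(\bar\xi)$ divides the product of $F(\bar\xi)$ with any monomial of degree $m' - s_X$ in $x_0, x_1$. Hence it divides $F(\bar\xi)$ in $k[g,x_0,x_1]$. Setting $x_0 = 1$ and $x_1 = 0$, we find that $Q$ divides $F$. This is impossible since $0 < i+1 < s_X$. So $m' < s_X$, which is the second asserted inequality.

Finally, let $P \in R$ be a non-zero multiple of $Q$ of degree $m$. It is not in $I_X$, because $m < s_X$. We have $P(\bar\xi) \in W$ by the two claims. Thanks to Lemma \ref{properties of W}(b), it is the restriction of a form vanishing on $\Gamma^g$. Specializing $g$ to a general matrix over $k$, we see that $P$ satisfies the hypothesis of Lemma \ref{fixed form}. Therefore $r_\Gamma \leq m$.
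\end{proof}

On the other hand, a biliaison that does not increase the degree forces the regularity of the plane section to be large. For curves, this kind of estimate goes back to \cite{LR}.

\begin{lemma} \label{biliaison bound}
Suppose that a subscheme $X' \neq X$ is obtained from $X$ by an elementary biliaison of height $h \leq 0$. Then $s_X \leq r_\Gamma + 1$.
\end{lemma}

\begin{proof}
Let the biliaison take place on a hypersurface $S$ of degree $\sigma \geq s_X$. Cutting with a general plane $\Pi$, we obtain a plane curve $D = S \cap \Pi$, a subscheme $\Gamma' = X' \cap \Pi$, and an isomorphism
\[
\cI_{\Gamma|D} \cong \cI_{\Gamma'|D}(h) \subset \cO_D(h).
\]
We claim that $\dim \Hom(\cI_{\Gamma|D}, \cO_D) \geq 2$. If $h < 0$, compose the above map with the sections of $\cO_D(-h)$. If $h = 0$ then $X$ and $X'$ have the same degree, so $X$ is not contained in $X'$, and hence $\Gamma \neq \Gamma'$. Then the above map and the inclusion have different images, so they are linearly independent.

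Since $\omega_D = \cO_D(\sigma-3)$, duality gives
\[
h^1(\cI_{\Gamma|D}(\sigma-3)) \geq 2 > 1 = h^1(\cO_D(\sigma-3)).
\]
Thus $H^0(\cO_D(\sigma-3)) \rightarrow H^0(\cO_\Gamma(\sigma-3))$ is not surjective. This means that $r_\Gamma \geq \sigma - 1 \geq s_X - 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main positive}]
(a) The first inequality follows by combining the two inequalities of Proposition \ref{location}. For the second, it suffices to show that $s_X < n \sqrt d$. An integral variety of positive dimension has $H^0(\cO(-1)) = 0$. Cutting repeatedly with general hyperplanes therefore gives $h^0(\cO_X(j)) \leq d \binom{j+n-2}{n-2}$ for $j \geq 0$. This is less than $\binom{j+n}{n}$ as soon as $(j+n)(j+n-1) > n(n-1)d$. Hence $s_X \leq \sqrt{n(n-1)d}$.

(b) By (a) we have $s_X \geq r_\Gamma + 2$. In particular $s_X \neq s_\Gamma$, so $X$ is not ACM. By Lemma \ref{biliaison bound}, no elementary biliaison of height $\leq 0$ leads from $X$ to a different subscheme. Now Theorem \ref{descent}(a) shows that $X$ has the least degree in its class, and Theorem \ref{descent}(b) shows that no other element has this degree.
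\end{proof}

\begin{remark}
Cook's statement has a second part, namely that $\mu_{s_p-1}(p) \leq 2$ whenever $s_p < s_X$. This concerns the case $i = s_p - 1$, which is allowed in Proposition \ref{location}. So the second part, too, holds for every $X$ that is not the unique element of least degree in its even liaison class.
\end{remark}

The following example shows that Theorem \ref{main positive} applies to varieties that are arbitrarily far from satisfying the hypothesis of Theorem \ref{AT thm}.

\begin{example}
Let $V \subset \PP^4$ be a smooth projected Veronese surface, and let $X$ be its preimage under a general map $\PP^4 \rightarrow \PP^4$ given by forms of degree $t$. Then $X$ is a smooth irreducible surface with $d = 4t^2$ and $s_X = 3t$, while $s_\Gamma < \sqrt{2d} = \sqrt 8\, t$. So $s_X - s_\Gamma$ is unbounded. Every Veronese surface has a resolution
\[
0 \rightarrow \cO_{\PP^4}^3 \rightarrow \Omega^1_{\PP^4}(2) \rightarrow \cI_V(3) \rightarrow 0,
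\]
so any two of them are evenly linked (cf.\ \cite{hartshorne}). Pulling back the links, we see that $X$ is evenly linked to other surfaces of degree $d$. Hence its monomial invariants are connected.
\end{example}

\section{Rational curves and a multiple point} \label{curves}

In this section we produce the curve from which our examples will be built. Let $T = k[y_1,y_2,y_3,y_4]$ be the coordinate ring of $\PP^3$, and let $o = (1:0:0:0)$. Notice that a form of degree $j$ has degree at most $b$ in $y_1$ if and only if it has multiplicity at least $j-b$ at $o$. The point of the next result is that the number in (c) is larger than the regularity in (b), and that (c) remains valid for two degrees beyond the regularity in (a).

\begin{proposition} \label{the curve}
Let $C \subset \PP^3$ be a general rational curve of degree $\delta = 1500000$. Then:
\begin{itemize}
\item[(a)] The ideal $I_C$ is $2998$-regular.
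\item[(b)] $C$ meets each coordinate plane transversally, and no point of $C$ lies on two of them. The ideal of $\Gamma_0 = C \cap \{ y_2 = 0 \}$ in $k[y_1,y_3,y_4]$ is $1732$-regular.
\item[(c)] Every non-zero form in $I_C$ of degree at most $3000$ has degree at least $1971$ in $y_1$.
\end{itemize}
\end{proposition}

\begin{proof}
We think of $C$ as given by a general quadruple $\ffi = (\ffi_1,\dots,\ffi_4)$ of polynomials of degree at most $\delta$ in a variable $\tau$.

(a) We have
\[
\binom{3000}{3} = 4495501000 > 4495500001 = 2997\, \delta + 1.
\]
So $H^1(\cI_C(2997)) = 0$ by Theorem \ref{rational facts}(a). Also $H^2(\cI_C(2996)) = H^1(\cO_C(2996)) = 0$, and the assertion follows.

(b) The $\ffi_j$ have degree $\delta$, have simple roots, and are pairwise coprime. The values of $\ffi_1, \ffi_3, \ffi_4$ at the roots of $\ffi_2$ can be prescribed arbitrarily. Hence $\Gamma_0$ is a general set of $\delta$ points in the plane. It imposes independent conditions in degree $1731$, because $\binom{1733}{2} = 1500778 \geq \delta$.

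(c) Let $V$ be the space of forms of degree $3000$ with multiplicity at least $1030$ at $o$. Since we may multiply by powers of $y_2$, it is enough to show that $V \cap I_C = 0$. In other words, we want the linear map $F \mapsto F(\ffi)$ to be injective on $V$. This is an open condition on $\ffi$. We verify it by specializing part of the curve to lines on quadrics, following the method of Hirschowitz \cite{hirschowitz}.

Fix distinct smooth quadrics $S_1,\dots,S_{30}$ through $o$, and a ruling on each. Let $C'$ be a general rational curve of degree $\delta' = 1443600$, with a general parametrization $\ffi'$. By Remark \ref{quadric section}, each $C' \cap S_i$ is a general set of $2\delta'$ points of $S_i$, and these thirty sets are disjoint. For each $i$, choose $1880$ of the points and take the lines of the ruling through them. They are distinct and miss $o$. In all we have chosen $30 \cdot 1880 = \delta - \delta'$ lines.
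\smallskip

{\em Claim}: No non-zero $F \in V$ vanishes on $C'$ and on all of these lines.
\smallskip

First let $G$ be a form of degree at most $3000$, with multiplicity at least $1000$ at $o$, that vanishes on $C'$ and on the lines chosen on $S_i$. We show that $G$ vanishes on $S_i$. After multiplying by a power of $y_1$, we may assume that $\deg G = 3000$. Removing the $1880$ lines from $G|_{S_i}$ leaves a section of $\cO_{\PP^1 \times \PP^1}(1120,3000)$ with multiplicity at least $1000$ at $o$. Counting monomials, the space of all such sections has dimension
\[
1121 \cdot 3001 - \binom{1001}{2} = 2863621.
\]
Our section vanishes at the remaining $2\delta' - 1880 = 2885320$ general points of $C' \cap S_i$, so it is zero.

Now let $F$ be as in the claim. By the previous paragraph, it is divisible by the equation of $S_1$. The quotient has multiplicity at least $1029$ at $o$. It still vanishes on $C'$ and on the lines chosen on $S_2,\dots,S_{30}$, since none of these lies on $S_1$. Repeating the argument, we divide by all thirty quadrics and are left with a form of degree $2940$ that vanishes on $C'$. But
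\[
\binom{2943}{3} = 4244012991 < 4244184001 = 2940\, \delta' + 1,
\]
so this form is zero by Theorem \ref{rational facts}(a). This proves the claim.
\smallskip

Write the $j$-th line as the span of $\ffi'(\tau_j)$ and a vector $v_j$, where the $\tau_j \in k$ are distinct. For an indeterminate $\epsilon$, put
\[
\ffi_\epsilon(\tau) = \ffi'(\tau) + \epsilon \sum_j \frac{v_j}{\tau - \tau_j}.
\]
After clearing denominators, this is a quadruple of polynomials of degree at most $\delta$. Suppose that $F \mapsto F(\ffi)$ fails to be injective on $V$ for every $\ffi$. Then the same is true for $\ffi_\epsilon$ over $k(\epsilon)$, so there is an $F_\epsilon \in V \otimes k[\epsilon]$ with $F_\epsilon(\ffi_\epsilon) = 0$ and $F_0 \neq 0$. Setting $\epsilon = 0$ shows that $F_0$ vanishes on $C'$. If we first substitute $\tau = \tau_j + \epsilon/\lambda$ and then set $\epsilon = 0$, we get $F_0(\ffi'(\tau_j) + \lambda v_j) = 0$ for all $\lambda \neq 0$. So $F_0$ vanishes on all the lines as well, contrary to the claim.
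\end{proof}

\section{Integral surfaces in $\PP^4$ need not have connected invariants} \label{surfaces}

Fix a curve $C$ as in Proposition \ref{the curve} and an integer $e \geq 6000$. We put $c = 2998$. Since the letters $x_i$ are reserved for general coordinates, we construct our surface using coordinates $z_0,\dots,z_4$ on $\PP^4$.

Let $X^\circ$ be the subscheme of the affine space $\{z_0 = 1\}$ defined by the polynomials
\[
F(z_1^e,\ z_2^{e-1},\ z_3^{e-1},\ z_4^{e-1}), \qquad F \in I_C,
\]
and let $X \subset \PP^4$ be its closure. Thus $X^\circ$ is the preimage of the affine cone over $C$ under a finite flat map. We will also use the four forms of degree $e$
\[
f = (f_1,f_2,f_3,f_4) = (z_1^e,\ z_0 z_2^{e-1},\ z_0 z_3^{e-1},\ z_0 z_4^{e-1}).
\]
Clearly $F(f) \in I_X$ for every form $F \in I_C$.

\begin{lemma} \label{low degree}
\begin{itemize}
\item[(a)] $X$ is an integral surface, and $X^\circ$ is Cohen-Macaulay away from the origin.
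\item[(b)] We have $s_X \geq 1971\, e$, and every form in $I_X$ of degree less than $3001(e-1)$ lies in the ideal $(z_0, z_1^{1971 e})$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The coordinate ring of $X^\circ$ is obtained from $T/I_C$ by adjoining an $e$-th root of $y_1$ and $(e-1)$-st roots of $y_2,y_3,y_4$. It is a free $T/I_C$-module, with basis the monomials $z^\alpha$ in $z_1,\dots,z_4$ such that $\alpha_1 < e$ and $\alpha_2, \alpha_3, \alpha_4 < e-1$. This gives the Cohen-Macaulay property, since the cone over $C$ is smooth away from its vertex.

For integrality it is now enough to see that adjoining these roots to the fraction field of $T/I_C$ produces a field. By Proposition \ref{the curve}(b), for each $j$ the fraction field has a discrete valuation for which $y_j$ is a uniformizer and the other three coordinates are units. This valuation is unramified when we adjoin roots of the other coordinates. So we can adjoin the four roots one at a time, applying Eisenstein's criterion at each step.

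(b) Let $G \in I_X$ be a form of degree less than $3001(e-1)$. Using the above basis, write
\[
G = \sum_{\alpha, j} z^\alpha\, G_{\alpha,j}(z_0,\ z_1^e,\ z_2^{e-1},\ z_3^{e-1},\ z_4^{e-1}),
\]
where $G_{\alpha,j} \in k[z_0,y_1,\dots,y_4]$ is homogeneous of degree $j$ in $y_1,\dots,y_4$. By freeness, and because $I_C$ is homogeneous, each $G_{\alpha,j}(1,y)$ lies in $I_C$. Suppose that $G_{\alpha,j} \neq 0$. If $z_0$ and $y_1$ have exponents $a$ and $b$ in one of its monomials, then
\begin{equation} \label{degree count}
\deg G = |\alpha| + (a+b) + j(e-1).
\end{equation}
Hence $j \leq 3000$, and $a+b$ is the same for all monomials of $G_{\alpha,j}$. In particular $G_{\alpha,j}(1,y) \neq 0$. By Proposition \ref{the curve}(c), some monomial has $b \geq 1971$. So $j \geq 1971$, and all monomials have $a + b \geq 1971$. It follows that $G_{\alpha,j} \in (z_0, y_1^{1971})$, and (\ref{degree count}) gives $\deg G \geq 1971\, e$.
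\end{proof}

Next we consider the general plane section $\Gamma$ of $X$.

\begin{lemma} \label{plane section}
The degree of $X$ is $\delta\, e(e-1)$, and $r_\Gamma \leq 1800\, e$.
\end{lemma}

\begin{proof}
We specialize the plane into the hyperplane $H = \{ z_2 = 0 \}$. First note that $X \cap H \cap \{z_0 = 0\}$ is finite. Indeed, $o \notin C$, so the forms $F(f)$ force $z_1 = 0$ on this set. Furthermore, $I_X$ contains $\Phi(z_2^{e-1}, z_3^{e-1}, z_4^{e-1})$, where $\Phi$ defines the cone over $C$ with vertex $o$, and $\Phi$ is not divisible by $y_2$.

Away from the origin, $X^\circ \cap H$ is the scheme-theoretic preimage of the $\delta$ lines that make up the affine cone over $\Gamma_0$. The preimage of the line through a point $(\gamma_1 : 0 : \gamma_3 : \gamma_4)$ of $\Gamma_0$ is the affine part of the curve
\[
\gamma_3\, z_1^e = \gamma_1\, z_0 z_3^{e-1}, \qquad \gamma_4\, z_3^{e-1} = \gamma_3\, z_4^{e-1}
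\]
in $H$. This is a complete intersection of degree $e(e-1)$ with no component in $\{ z_0 = 0 \}$. So a general plane $\Pi_0 \subset H$ meets $X$ in a scheme of length $\delta\, e(e-1)$, supported where $X$ is Cohen-Macaulay. The sections of $X$ by the planes in a neighborhood of $\Pi_0$ therefore form a flat family. This gives the degree. By semicontinuity, it remains to bound the regularity of $X \cap \Pi_0$.

The syzygies in the Hilbert-Burch resolution of $I_{\Gamma_0}$ have degree at most $1733$. Substitute $f_1, f_3, f_4$ for $y_1,y_3,y_4$, and restrict to $\Pi_0$. The resulting ideal vanishes only on $X \cap \Pi_0$ and at the point $z_0 = z_1 = 0$, so it has height two. Hence the Hilbert-Burch complex remains exact, and it resolves the saturated ideal of a zero-dimensional scheme of regularity less than $1733\, e$. This scheme contains $X \cap \Pi_0$, so the latter satisfies the same bound.
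\end{proof}

The last ingredient says that suitable multiples of the equations of $\Gamma$ lift to $X$, in a degree that is still covered by Lemma \ref{low degree}(b).

\begin{lemma} \label{lifting}
Let $\Pi$ be a general plane, with coordinate ring $\bar R$. Then every form of degree $3000\, e$ in the ideal $z_0^c \cdot I_\Gamma \subset \bar R$ is the restriction of a form in $I_X$.
\end{lemma}

\begin{proof}
Let $J \subset \bar R$ be generated by the restrictions of the forms $F(f)$ with $F \in I_C$. Off the line $z_0 = 0$, it defines $\Gamma$. On this line its only zero is the point $A$ where $z_0 = z_1 = 0$, since $o \notin C$. The lemma follows from two claims.
\smallskip

{\em Claim 1}: The saturation of $J$ contains $z_0^c \cdot I_\Gamma$.
\smallskip

We have to show that $z_0^c$ belongs to $J$ locally at $A$. Write $A = (0:0:a_2:a_3:a_4)$, and let $\Lambda \subset \PP^3$ be the line joining $o$ to $(0 : a_2^{e-1} : a_3^{e-1} : a_4^{e-1})$. This is a general line through $o$, so it misses $C$. Hence there is an exact sequence
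\[
0 \rightarrow \cI_C(c-2) \rightarrow \cI_C(c-1)^2 \rightarrow \cI_C(c) \rightarrow \cO_\Lambda(c) \rightarrow 0.
\]
Since $I_C$ is $c$-regular, $(I_C)_c$ maps onto $H^0(\cO_\Lambda(c))$. In the local ring of $\Pi$ at $A$, let $\mathfrak n$ be the maximal ideal and let $\mathfrak a = (z_0, z_1^e)$. For $F \in (I_C)_c$ we have
\[
F(f) \equiv F(z_1^e,\ a_2^{e-1} z_0,\ a_3^{e-1} z_0,\ a_4^{e-1} z_0) \pmod{\mathfrak n \mathfrak a^c}.
\]
By the surjectivity just shown, the right-hand side runs through all binary forms of degree $c$ in $z_1^e$ and $z_0$. Nakayama's lemma now shows that the elements $F(f)$ generate $\mathfrak a^c$, and Claim 1 follows.
\smallskip

{\em Claim 2}: $J$ agrees with its saturation in degree $3000\, e$.
\smallskip

The minimal free resolution of $T/I_C$ has length at most three, and its third syzygies have degree at most $c + 2 = 3000$. Substituting $f$ for $y$ gives a complex of graded free $\bar R$-modules
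\[
0 \rightarrow G_3 \rightarrow G_2 \rightarrow G_1 \rightarrow \bar R,
\]
in which the last map has image $J$ and $G_3$ is generated in degrees at most $3000\, e$. The complex is exact away from the zero locus of $J$, so its homology modules have Krull dimension at most one. Let $Z_i$ and $B_i$ be the cycles and the boundaries in $G_i$, and let $\fm$ be the irrelevant ideal of $\bar R$. Then
\[
H^0_\fm(\bar R/J) \cong H^1_\fm(J) \cong H^2_\fm(Z_1).
\]
The last module is a quotient of $H^2_\fm(B_1)$. This in turn is a submodule of $H^3_\fm(Z_2) \cong H^3_\fm(B_2)$, which is a quotient of $H^3_\fm(G_3)$. Since $H^3_\fm(G_3)$ vanishes in degrees greater than $3000\, e - 3$, we obtain Claim 2.
\end{proof}

We are now in a position to prove our second main result.

\begin{proof}[Proof of Theorem \ref{main negative}]
First let $n = 4$. The surface $X$ is integral, non-degenerate and of the stated degree, by Lemmas \ref{low degree} and \ref{plane section}. Choose general coordinates $x_0,\dots,x_4$, and let $\Pi$ be the plane $x_3 = x_4 = 0$. Then $\ini(I_X) = \gin(I_X)$, the initial monomial of $z_0$ is $x_0$, and $x_2$ vanishes neither at $A$ nor at a point of $\Gamma$. Recall that a form with non-zero restriction to $\Pi$ has the same initial monomial as its restriction. Put
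\[
\rho = 1800\, e, \qquad t = 1200\, e - c, \qquad p = (t,0).
\]

{\em Claim 1}: $\mu_c(p) \leq \rho$ and $s_p > c$.
\smallskip

Since $r_\Gamma \leq \rho$, the ideal $I_\Gamma + (x_2)$ contains all forms of degree $\rho$. So there is a $B \in I_\Gamma$ with initial monomial $x_1^\rho$. The form $x_2^t z_0^c B$ has degree $3000\, e$, so it lifts to $I_X$ by Lemma \ref{lifting}. Thus $x_0^c x_1^\rho x_2^t \in \gin(I_X)$. On the other hand, $x_0^c x_2^t$ has degree $1200\, e < s_X$, so it is not in $\gin(I_X)$. This gives Claim 1.
\smallskip

{\em Claim 2}: $\mu_0(p) \geq \rho + e - 3$.
\smallskip

If not, some form $G \in I_X$ has initial monomial $x_1^{\rho+e-4} x_2^t$. Its restriction to $\Pi$ is $x_2^t B$, where $B$ has initial monomial $x_1^{\rho+e-4}$. We have
\[
\deg G = 3001\, e - 3002 < 3001(e-1),
\]
so Lemma \ref{low degree}(b) shows that $x_2^t B$ lies in the ideal $(z_0, z_1^{1971e})$ of $\bar R$. This ideal is a complete intersection supported at $A$, and $x_2$ does not vanish there. Hence $B$ lies in it too. Since $\deg B < 1971\, e$, it follows that $z_0$ divides $B$. But then $x_0$ divides the initial monomial of $B$, a contradiction.
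\smallskip

The two claims give $\mu_0(p) - \mu_c(p) \geq e-3$. So for some $i$ with $0 \leq i \leq c-1 \leq s_p - 2$ we have
\[
\mu_i(p) - \mu_{i+1}(p) \geq \frac{e-3}{2998} > \frac{e}{3000} \geq 2.
\]
The bound in terms of $d$ follows from $\sqrt d < 1225\, e$.

For $n > 4$, take the cone over $X$ in $\PP^n$. A general plane of $\PP^n$ projects isomorphically onto a general plane of $\PP^4$, and the two ideals have the same restriction to these planes. Hence the two generic initial ideals contain the same monomials in $x_0,x_1,x_2$, and we may use $p = (t,0,\dots,0)$.
\end{proof}

Together with the results of Section \ref{positive}, this yields the following.

\begin{corollary}
Fix $n \geq 4$.
\begin{itemize}
\item[(a)] Infinitely many even liaison classes of codimension two in $\PP^n$ contain exactly one integral variety with disconnected monomial invariants, and no class contains two.
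\item[(b)] For $d \gg 0$, the maximum of $\gap(X)$ over all non-degenerate integral $X \subset \PP^n$ of codimension two and degree at most $d$ lies between $10^{-7} \sqrt d$ and $n \sqrt d$.
\end{itemize}
\end{corollary}

\begin{proof}
By Theorem \ref{main positive}(b), the varieties of Theorem \ref{main negative} lie in distinct classes, and (a) follows. The upper bound in (b) is Theorem \ref{main positive}(a). For the lower bound, apply Theorem \ref{main negative} with the largest $e$ such that $1500000\, e(e-1) \leq d$.
\end{proof}

\begin{remark}
The curve $C$ is not ACM, so the cone over it is not Cohen-Macaulay at the vertex. By flatness, our surface is not Cohen-Macaulay at the origin. Moreover, one cannot pass to a better example by linking: any other integral member of its even liaison class has connected invariants, by Theorem \ref{main positive}(b).
\end{remark}

This leads us to a final question.

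\begin{question}
Are the monomial invariants of every smooth surface in $\PP^4$ connected? By Theorem \ref{main positive}, a counterexample would have to satisfy $s_X \geq r_\Gamma + 2$, and so be the unique surface of least degree in its even liaison class.
\end{question}

\begin{thebibliography}{99}

\bibitem{AT} A.\ Alzati and A.\ Tortora, {\em Monomial invariants in codimension two}, arXiv:math/0310376.

\bibitem{amasaki} M.\ Amasaki, {\em Verification of the connectedness of space curve invariants for a special case}, Comm.\ Algebra {\bf 32} (2004), 3739--3744.

\bibitem{BF} R.\ Braun and G.\ Fl{\o}ystad, {\em A bound for the degree of smooth surfaces in $\PP^4$ not of general type}, Compositio Math.\ {\bf 93} (1994), 211--229.

\bibitem{cook-bound} M.\ Cook, {\em An improved bound for the degree of smooth surfaces in $\PP^4$ not of general type}, Compositio Math.\ {\bf 102} (1996), 141--145.

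\bibitem{cook} M.\ Cook, {\em The connectedness of space curve invariants}, Compositio Math.\ {\bf 111} (1998), 221--244.

\bibitem{davis} E.\ Davis, {\em Complete intersections of codimension 2 in $\PP^r$: the Bezout-Jacobi-Segre theorem revisited}, Rend.\ Sem.\ Mat.\ Univ.\ Politec.\ Torino {\bf 43} (1985), 333--353.

\bibitem{DS} W.\ Decker and F.-O.\ Schreyer, {\em Non-general type surfaces in $\PP^4$: some remarks on bounds and constructions}, J.\ Symbolic Comput.\ {\bf 29} (2000), 545--582.

\bibitem{EV} D.\ Eisenbud and A.\ Van de Ven, {\em On the normal bundles of smooth rational space curves}, Math.\ Ann.\ {\bf 256} (1981), 453--463.

\bibitem{FS} G.\ Fl{\o}ystad and M.\ Stillman, {\em Geometric properties derived from generic initial spaces}, arXiv:0710.3271.

\bibitem{green} M.\ Green, {\em Generic initial ideals}, in: ``Six Lectures on Commutative Algebra,'' Progress in Mathematics {\bf 166}, Birkh\"auser, 1998, 119--186.

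\bibitem{GP} L.\ Gruson and C.\ Peskine, {\em Genre des courbes de l'espace projectif}, in: ``Algebraic Geometry (Troms{\o}, 1977),'' Lecture Notes in Math.\ {\bf 687}, Springer, 1978, 31--59.

\bibitem{hartshorne} R.\ Hartshorne, {\em On Rao's theorems and the Lazarsfeld-Rao property}, Ann.\ Fac.\ Sci.\ Toulouse Math.\ (6) {\bf 12} (2003), 375--393.

\bibitem{hirschowitz} A.\ Hirschowitz, {\em Sur la postulation g\'en\'erique des courbes rationnelles}, Acta Math.\ {\bf 146} (1981), 209--230.

\bibitem{LR} R.\ Lazarsfeld and P.\ Rao, {\em Linkage of general curves of large degree}, in: ``Algebraic Geometry -- Open Problems (Ravello, 1982),'' Lecture Notes in Math.\ {\bf 997}, Springer, 1983, 267--289.

\bibitem{strano-lifting} R.\ Strano, {\em A characterization of complete intersection curves in $\PP^3$}, Proc.\ Amer.\ Math.\ Soc.\ {\bf 104} (1988), 711--715.

\bibitem{strano-biliaison} R.\ Strano, {\em Biliaison classes of curves in $\PP^3$}, Proc.\ Amer.\ Math.\ Soc.\ {\bf 132} (2004), 649--658.

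\end{thebibliography}
\end{document}
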